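\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\KQ}[1]{K\langle\hspace{-0.05cm}\langle #1\rangle\hspace{-0.05cm}\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{{\rm red}}
\newcommand{\cyc}{\sim_{\rm cyc}}
\newcommand{\coef}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quivers without finite non-degenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a 2-acyclic quiver with ten vertices on which no
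finite linear combination of cycles is a non-degenerate potential, over any
ground field. The same holds for almost all large quivers with bounded arrow
multiplicities. Thus the existence theorem of Derksen, Weyman and Zelevinsky,
which is known to hold for analytic potentials, fails for polynomial ones.
The proof rests on a general inequality which bounds the rank of a matrix of
coefficients of a non-degenerate potential from below in terms of quiver
mutation alone.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm


\section{Introduction}\label{secintro}


\subsection{Non-degenerate potentials and finite potentials}
Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2} lifted the quiver mutations
of Fomin and Zelevinsky \cite{FZ} to quivers with potentials $(Q,S)$. Here
$S$ is a possibly infinite linear combination of cycles in $Q$. The lifted
mutation may leave 2-cycles in the quiver, and $S$ is called
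\emph{non-degenerate} if no sequence of mutations does so. Over an
uncountable field every 2-acyclic quiver has a non-degenerate potential
\cite[Corollary~7.4]{DWZ1}. This is what makes representation theory
available for arbitrary skew-symmetric cluster algebras.

A potential is \emph{finite} (or \emph{polynomial}) if it involves only
finitely many cycles. The trace of a finite potential is a regular function
on each space of representations of $Q$, and for this reason much of
Donaldson--Thomas theory is set up for finite potentials. This applies to the
cohomological Hall algebras of Kontsevich and Soibelman \cite{KS}, to Nagao's
approach to cluster algebras \cite{N}, to Bridgeland's stability scattering
diagrams \cite{B}, and to their quantum version in Mou's work \cite{M}.
To combine these constructions with all mutations at once, one would like a
positive answer to the following question.
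\begin{center}
\emph{Does every $2$-acyclic quiver have a finite non-degenerate potential?}
\end{center}
The argument in \cite{DWZ1} leaves this open, compare the footnote on infinite
potentials in \cite{CM}. It imposes one condition for each mutation sequence,
and gives no common bound on the lengths of the cycles involved.

There are several partial results. Over $\C$, each single mutation sequence
can be handled by a finite potential \cite[Proposition~7.3]{DWZ1}. Potentials
depending on the sequence are used by Efimov \cite{E} and Davison \cite{D}.
Finite non-degenerate potentials are known for many quivers of finite mutation
type \cite{GLS,L}, and for certain McKay quivers and quivers of del Pezzo
surfaces \cite{TV}. Hua and Zhou \cite{HZ} prove that in characteristic zero a
potential is right equivalent to a finite one as soon as the trace space of
its Jacobian algebra is finite-dimensional. For arbitrary quivers, the
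strongest result we know of is due to Hua and Keller \cite{HK}: over $\C$
there is always a non-degenerate potential which is \emph{analytic}, meaning
that its coefficients grow at most exponentially with the length of the
cycles.

\subsection{A counterexample}
Let $Q_{10}$ be the quiver
\[
\xymatrix@-0.3pc{
& 2 \ar@<0.4ex>[dl]\ar@<-0.4ex>[dl] && v \ar[dl] &&
2' \ar@<0.4ex>[dr]\ar@<-0.4ex>[dr] \\
3 \ar@<0.4ex>[dr]\ar@<-0.4ex>[dr] &&
1 \ar@<0.4ex>[ul]\ar@<-0.4ex>[ul] \ar[dr] &&
1' \ar[ul] \ar@<0.4ex>[ur]\ar@<-0.4ex>[ur] &&
3' \ar@<0.4ex>[dl]\ar@<-0.4ex>[dl]\\
& 4 \ar@<0.4ex>[ur]\ar@<-0.4ex>[ur] && w \ar[ur] &&
4' \ar@<0.4ex>[ul]\ar@<-0.4ex>[ul]
}
\]
Our first main result answers the question in the negative.

\begin{thm}\label{thmmain}
Over any field, the quiver $Q_{10}$ has no finite non-degenerate potential.
More precisely, let $S$ be a linear combination of fewer than
$\binom{2n+1}{3}$ cycles in $Q_{10}$. Mutate $n$ times along $1,3,2,4$ and
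then $n$ times along $1',3',2',4'$, starting with $(Q_{10},S)$. Then one of
these $8n$ mutations produces a quiver with a $2$-cycle.
\end{thm}

\subsection{A rank inequality}
For vertices $x,y$ of a quiver $Q$, let $b_{xy}(Q)$ be the number of arrows
$x \to y$ minus the number of arrows $y \to x$. For a sequence
$\bk = (k_1,\ldots,k_n)$ of vertices set $\mu_\bk := \mu_{k_n}\cdots\mu_{k_1}$.
A potential $S$ on a 2-acyclic quiver $Q$ is \emph{non-degenerate along} $\bk$
if $\mu_{k_r}\cdots\mu_{k_1}(Q,S)$ is 2-acyclic for $r = 1,\ldots,n$.

A \emph{separation} $(I,J,v,w)$ of $Q$ consists of two disjoint sets $I$ and
$J$ of vertices, with no arrows between them in either direction, and two
different vertices $v,w \notin I \cup J$. The quiver may have further
vertices. The \emph{coupling matrix} $H(S)$ of a potential $S$ on $Q$ is the
following, usually infinite, matrix:
\begin{itemize}
\item
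the rows are indexed by the paths $p$ from $v$ to $w$ with all inner vertices
in $I$;
\item
the columns are indexed by the paths $q$ from $w$ to $v$ with all inner
vertices in $J$;
\item
the entry at $(p,q)$ is the sum of the coefficients in $S$ of the rotations of
the cycle $qp$.
\end{itemize}
Its rank is the supremum of the ranks of its finite submatrices. Our second
main result reads as follows.

\begin{thm}\label{thmrank}
Let $(I,J,v,w)$ be a separation of a $2$-acyclic quiver $Q$, and let $\bi$ and
$\bj$ be finite sequences of vertices in $I$ and $J$, respectively. If a
potential $S$ on $Q$ is non-degenerate along the concatenation $(\bi,\bj)$,
then
\[
\rank H(S) \ \ge\ \min\bigl\{\, b_{vw}(\mu_\bi(Q)),\ b_{wv}(\mu_\bj(Q)) \,\bigr\}.
\]
\end{thm}

We call a separation \emph{unbounded} if both $b_{vw}(\mu_\bi(Q))$ and
$b_{wv}(\mu_\bj(Q))$ take arbitrarily large positive values as $\bi$ and $\bj$
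vary. This is a purely combinatorial condition, and $Q_{10}$ satisfies it.
It excludes even the potentials which are rational as non-commutative power
series, see Section~\ref{secrational} for the definition.

\begin{coro}\label{corocriterion}
Assume that $Q$ has an unbounded separation, and let $S$ be a non-degenerate
potential on $Q$. Then $H(S)$ has infinite rank, and $S$ is not right
equivalent to any finite or rational potential.
\end{coro}

\subsection{Which quivers are affected?}
Multiple arrows are not needed for the failure, and among large quivers the
failure is typical.

\begin{coro}\label{corogeneric}
Over any field we have:
\begin{itemize}

\item[(i)]
There is a $2$-acyclic quiver with $18$ vertices and no multiple arrows which
has no finite non-degenerate potential.

\item[(ii)]
Fix $M \ge 1$. Among the $2$-acyclic quivers on $\{1,\ldots,N\}$ with
$|b_{xy}| \le M$ for all $x,y$, counted by their matrices $(b_{xy})$, the
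proportion having a finite non-degenerate potential tends to $0$ as
$N \to \infty$.

\item[(iii)]
There is a $2$-acyclic quiver with ten vertices on which, for each $n \ge 1$,
every potential that is non-degenerate along all sequences of length $8n$
involves at least $16^{n-1}$ cycles.

\end{itemize}
\end{coro}

Chang and Tang \cite{CT} recently found quivers all of whose Jacobian algebras
are infinite-dimensional. This settled a question of Schr\"oer on the
existence of Jacobi-finite non-degenerate potentials. Their
Golod--Shafarevich argument applies to all potentials alike and does not
decide which of them are non-degenerate. In characteristic zero,
Corollary~\ref{corocriterion} and \cite[Theorem~1.1]{HZ} show that for a
non-degenerate potential on any of our quivers even the trace space of the
Jacobian algebra is infinite-dimensional. So we also recover the negative
answer to that question.

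\subsection{The method}
Our argument resembles the way Gei{\ss}, Labardini-Fragoso and Schr\"oer \cite{GLS}
classify non-degenerate potentials on quivers of finite mutation type. They
isolate a leading part of the potential, force a rank condition on its
coefficients by a well-chosen mutation sequence, and control the remaining
terms by an infinite product of unitriangular automorphisms. A close parallel to
Theorem~\ref{thmrank} is their treatment of the sphere with four punctures
\cite[Section~9.9]{GLS}. There four mutations show that a $2 \times 2$ matrix
of coefficients has to be invertible, whatever the longer cycles are. This is
an instance of Theorem~\ref{thmrank} with $|I| = |J| = 2$.

In \cite{GLS} the leading part consists of the shortest cycles. This notion
does not survive long mutation sequences, since mutation can shorten a cycle.
We measure a cycle instead by the number of its visits to vertices at which we
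never mutate. The leading part then contains cycles of every length, and the
rank condition can be carried through arbitrarily many mutations.

\subsection{}
Section~\ref{secprelim} fixes notation and states the results we need from
\cite{DWZ1}. In Section~\ref{secmutation} we show that the rank of the
coupling matrix does not increase under mutation, and we deduce
Theorem~\ref{thmrank}. The examples are constructed in
Section~\ref{secexamples}, which also contains the proofs of
Theorem~\ref{thmmain} and of the corollaries.


\section{Preliminaries}\label{secprelim}


\subsection{}
Throughout, $K$ is an arbitrary field. All quivers are finite and have no
loops. Paths are composed from right to left. For an integer $a$ we write
$[a]_+ := \max\{a,0\}$.

\subsection{Quivers with potentials}
Let $\KQ{Q}$ be the completed path algebra of a quiver $Q$, and let $\m$ be
its arrow ideal. By an \emph{automorphism} of $\KQ{Q}$ we mean a continuous
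algebra automorphism fixing the idempotents $e_x$ of the vertices. Sending
each arrow $\alpha\colon x \to y$ to an element of $e_y\m e_x$ defines an
automorphism, provided the induced map on $\m/\m^2$ is bijective
\cite[Proposition~2.4]{DWZ1}.

A \emph{potential} $S \in \KQ{Q}$ is a possibly infinite linear combination of
cycles of positive length, and $(Q,S)$ is then called a \emph{QP}. For a cycle
$c$, let $\coef{S}{c}$ be the sum of the coefficients in $S$ of the distinct
rotations of $c$. Two potentials are \emph{cyclically equivalent}, written
$S \cyc S'$, if $\coef{S}{c} = \coef{S'}{c}$ for all $c$. Automorphisms
preserve this relation. A \emph{right equivalence} $(Q,S) \to (Q',S')$ is a
continuous isomorphism $\varphi\colon \KQ{Q} \to \KQ{Q'}$ which fixes the
$e_x$ and satisfies $\varphi(S) \cyc S'$.

\subsection{Reduced parts}
We use the Splitting Theorem in the following form.

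\begin{thm}[{\cite[Proposition~4.4 and Theorem~4.6]{DWZ1}}]\label{thmsplit}
For each QP $(Q,S)$ there are an automorphism $\varphi$ of $\KQ{Q}$ and
pairwise different arrows $\alpha_1,\beta_1,\ldots,\alpha_t,\beta_t$, with
each $\alpha_l\beta_l$ a $2$-cycle, such that
\[
\varphi(S) \cyc \sum_{l=1}^t \alpha_l\beta_l + W,
\]
where $W \in \m^3$ involves none of these arrows. Let $(Q,S)_\red$ be the QP
with potential $W$ on the quiver obtained from $Q$ by deleting these arrows.
Its right equivalence class depends only on that of $(Q,S)$.
\end{thm}

One calls $(Q,S)_\red$ the \emph{reduced part} of $(Q,S)$. Its quiver has the
same numbers $b_{xy}$ as $Q$. For vertices $x \neq y$ define the matrix
\[
C_{xy}(S) := \bigl(\coef{S}{\beta\alpha}\bigr)_{\alpha\colon x \to y,\ \beta\colon y \to x}.
\]

\begin{lemma}\label{lemfullrank}
If $(Q,S)_\red$ is $2$-acyclic, then the rank of $C_{xy}(S)$ is the minimum of
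its number of rows and its number of columns.
\end{lemma}

\begin{proof}
Applying an automorphism to $S$ multiplies $C_{xy}(S)$ on both sides by
invertible matrices. So its rank is the number of those 2-cycles
$\alpha_l\beta_l$ in Theorem~\ref{thmsplit} which join $x$ and $y$. Deleting
them removes all arrows $x \to y$ or all arrows $y \to x$.
\end{proof}

\subsection{Mutations}
The \emph{mutation} $\mu_k(Q)$ of a 2-acyclic quiver $Q$ is the 2-acyclic
quiver in which the arrows at $k$ are reversed, and
\begin{equation}\label{eqmut}
b_{xy}(\mu_k(Q)) = b_{xy} + [b_{xk}]_+[b_{ky}]_+ - [b_{yk}]_+[b_{kx}]_+
\qquad \text{for } x,y \neq k.
\end{equation}
Here the right-hand side refers to $Q$.

Let $(Q,S)$ be a QP, and let $k$ be a vertex lying on no 2-cycle. The quiver
of the \emph{premutation} $\tilde\mu_k(Q,S)$ has a new arrow $[\beta\alpha]$
for each path $\beta\alpha$ of length two with middle vertex $k$, and each
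arrow $\alpha$ at $k$ is replaced by an opposite arrow $\alpha^*$. Its
potential is
\[
[S] + \sum_{\beta\alpha} [\beta\alpha]\alpha^*\beta^*,
\]
where the sum runs over these paths. To obtain $[S]$, one rotates the cycles
of $S$ so that none starts at $k$ and substitutes $[\beta\alpha]$ for each
$\beta\alpha$. The \emph{mutation} $\mu_k(Q,S)$ is the reduced part of
$\tilde\mu_k(Q,S)$. If $Q$ and $\mu_k(Q,S)$ are 2-acyclic, then the quiver of
$\mu_k(Q,S)$ is $\mu_k(Q)$ by \cite[Proposition~7.1]{DWZ1}.

Premutation respects right equivalence \cite[Theorem~5.2]{DWZ1}. In
particular, non-degeneracy is invariant under right equivalence. Moreover, the
2-cycles $\alpha_l\beta_l$ in Theorem~\ref{thmsplit} do not pass through $k$,
so premutation leaves them untouched. Hence, up to right equivalence,
\begin{equation}\label{eqredmut}
\tilde\mu_k(Q,S)_\red = \mu_k\bigl((Q,S)_\red\bigr).
\end{equation}
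This allows us to postpone the removal of 2-cycles between vertices at which
we do not mutate.


\section{The coupling matrix under mutation}\label{secmutation}


\subsection{}
In this section all quivers have the same vertex set, which is a disjoint
union $I \sqcup J \sqcup E$, and $v \neq w$ are fixed elements of $E$. We
mutate only at vertices in $I \cup J$.

\subsection{Removing $2$-cycles}
The \emph{weight} of an arrow is the number of its end points that lie in $E$,
and the weight of a path is the sum of the weights of its arrows. So the
weight of a cycle is twice the number of its visits to $E$. For a quiver
$\Gamma$, let $F^d \subseteq \KQ{\Gamma}$ be the space of possibly infinite
linear combinations of paths of weight at least $d$. It is closed, and
$F^dF^e \subseteq F^{d+e}$.

The next lemma is proved by the limit process of \cite[Section~4]{DWZ1} and
\cite[Lemmas~8.18 and 8.19]{GLS}, keeping track of weights as well as lengths.

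\begin{lemma}\label{lemremove}
Let $\alpha_1,\beta_1,\ldots,\alpha_t,\beta_t$ be pairwise different arrows of
$\Gamma$ such that each $\alpha_l\beta_l$ is a $2$-cycle with a vertex outside
$E$. Let
\[
S = \sum_{l=1}^t \alpha_l\beta_l + W + T
\]
be a potential, where $W$ involves none of these arrows, each cycle of $T$
involves at least one of them, and $T \in \m^3 \cap F^4$. Then $S$ is right
equivalent to
\[
\sum_{l=1}^t \alpha_l\beta_l + W + U
\]
for a potential $U \in \m^3 \cap F^6$ involving none of these arrows.
\end{lemma}

\begin{proof}
Suppose that $T \in \m^n$ with $n \ge 3$. After rotating its cycles we can
write
\[
T = \sum_{l=1}^t (\alpha_lx_l + y_l\beta_l),
\]
where $x_l,y_l \in \m^{n-1}$ are linear combinations of paths parallel to
$\beta_l$ and $\alpha_l$, respectively. The arrows $\alpha_l$ and $\beta_l$
have the same weight $\varepsilon_l$, and $\varepsilon_l \le 1$. Therefore
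\[
x_l,y_l \in F^{4-\varepsilon_l} \subseteq F^{\varepsilon_l+2}.
\]
Let $\psi_1$ be the automorphism with $\alpha_l \mapsto \alpha_l - y_l$ and
$\beta_l \mapsto \beta_l - x_l$ which fixes all other arrows. Then
$\psi_1(W) = W$, and
\[
\psi_1(S) = \sum_{l=1}^t \alpha_l\beta_l + W + R,
\qquad \text{where } R := \sum_{l=1}^t y_lx_l + \bigl(\psi_1(T) - T\bigr).
\]
We have $y_lx_l \in \m^{2n-2} \cap F^6$. Each cycle of $\psi_1(T) - T$ arises
from a cycle of $T$ by replacing at least one arrow by a path from the
corresponding $x_l$ or $y_l$. Such a replacement raises the length by at least
$n-2$ and the weight by at least $2$. Thus $R \in \m^{2n-2} \cap F^6$, and
$2n-2 > n$.

Write $R = U_1 + T_1$, where $U_1$ collects the cycles avoiding all $\alpha_l$
and $\beta_l$. We can repeat the construction with $W + U_1$ and $T_1$ in
place of $W$ and $T$. Inductively we get automorphisms $\psi_r$ and potentials
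$U_r,T_r \in \m^{r+3} \cap F^6$, with $U_r$ avoiding all $\alpha_l$ and
$\beta_l$, such that
\[
\psi_r\cdots\psi_1(S) \cyc
\sum_{l=1}^t \alpha_l\beta_l + W + U_1 + \cdots + U_r + T_r.
\]
Moreover $\psi_r$ is the identity modulo $\m^{r+1}$. So the products
$\psi_r\cdots\psi_1$ converge to an automorphism, and the lemma holds with
$U := \sum_{r \ge 1} U_r$.
\end{proof}

\subsection{Coloured quivers with potentials}
A quiver $\Gamma$ is \emph{coloured} if each arrow is declared red or blue,
in such a way that all arrows at vertices of $I$ are red and all arrows at
vertices of $J$ are blue. A path is red or blue if all its arrows are. Along a
cycle the colour can change only at vertices in $E$, and it changes an even
number of times. Hence:
\begin{equation}\label{eqmixed}
\text{A cycle containing arrows of both colours has weight at least $4$.}
\end{equation}

A \emph{row path} is a red path from $v$ to $w$ with all inner vertices in
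$I$. A \emph{column path} is a blue path from $w$ to $v$ with all inner
vertices in $J$. For a potential $S$ on $\Gamma$ set
\[
H(\Gamma,S) := \bigl(\coef{S}{qp}\bigr)_{p,q},
\]
where $p$ runs over the row paths and $q$ over the column paths. Each of the
cycles $qp$ has weight exactly $4$.

We call a coloured QP $(\Gamma,S)$ \emph{admissible} if $(\Gamma,S)_\red$ is
2-acyclic and no vertex in $I \cup J$ lies on a 2-cycle of $\Gamma$.

\begin{prop}\label{propstep}
Let $(\Gamma,S)$ be admissible, let $k \in I \cup J$, and assume that
$\mu_k((\Gamma,S)_\red)$ is $2$-acyclic. Then there is an admissible coloured
QP $(\Gamma',S')$ with the following properties:
\begin{itemize}

\item[(i)]
$(\Gamma',S')_\red$ is right equivalent to $\mu_k((\Gamma,S)_\red)$;

\item[(ii)]
$\Gamma$ and $\Gamma'$ have the same blue arrows if $k \in I$, and the same
red arrows if $k \in J$;

\item[(iii)]
$\rank H(\Gamma',S') \le \rank H(\Gamma,S)$.

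\end{itemize}
\end{prop}

\begin{proof}
Exchanging $I$ with $J$, $v$ with $w$, and red with blue transposes the matrix
$H$. So we may assume that $k \in I$.

\emph{Step 1: Premutation.}
Let $(\tilde\Gamma,\tilde S) := \tilde\mu_k(\Gamma,S)$. No neighbour of $k$
lies in $J$, so we obtain a colouring of $\tilde\Gamma$ by declaring all new
arrows red. The blue arrows and the column paths do not change. The
substitution $p \mapsto [p]$ is a bijection from the row paths of $\Gamma$ to
those row paths of $\tilde\Gamma$ which avoid $k$, and
\[
\coef{\tilde S}{q[p]} = \coef{S}{qp}.
\]
The only cycles of $\tilde S$ through $k$ are the red cycles
$[\beta\alpha]\alpha^*\beta^*$. Hence a row path through $k$ indexes a zero
row, and we get
\begin{equation}\label{eqstep1}
\rank H(\tilde\Gamma,\tilde S) = \rank H(\Gamma,S).
\end{equation}

\emph{Step 2: Splitting the red part.}
Write $\tilde S = S_0 + S_1$, where $S_0$ collects the red cycles. We apply
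Theorem~\ref{thmsplit} to $S_0$, regarded as a potential on the quiver formed
by the red arrows of $\tilde\Gamma$. Extend the resulting automorphism to an
automorphism $\varphi$ of $\KQ{\tilde\Gamma}$ fixing the blue arrows. Then
\begin{equation}\label{eqredsplit}
\varphi(S_0) \cyc \sum_{l=1}^{t'} \alpha_l\beta_l + W_0,
\end{equation}
where all arrows occurring on the right are red, and $W_0 \in \m^3$ avoids the
$\alpha_l$ and $\beta_l$.

For a cycle $c$, each cycle occurring in $\varphi(c)$ arises from $c$ by
replacing every red arrow by a parallel red path of positive length. In
particular, each cycle of $\varphi(S_1)$ contains a blue arrow. Now suppose
that a rotation of $qp'$ occurs in $\varphi(c)$, where $p'$ is a row path and
$q$ is a column path. Then $c$ is a rotation of $qp$ for a red path $p$ from
$v$ to $w$ whose inner vertices are among those of $p'$. Thus $p$ is a row
path, and $\varphi(qp) = q\varphi(p)$. Denoting the coefficient of $p'$ in
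$\varphi(p)$ by $\varphi_{p'p}$, we obtain
\[
\coef{\varphi(\tilde S)}{qp'} = \sum_p \varphi_{p'p}\,\coef{\tilde S}{qp}.
\]
The sum runs over the finitely many row paths $p$ which are not longer than
$p'$, and the scalars $\varphi_{p'p}$ do not depend on $q$. So each row of
$H(\tilde\Gamma,\varphi(\tilde S))$ is a finite linear combination of rows of
$H(\tilde\Gamma,\tilde S)$, and
\begin{equation}\label{eqstep2}
\rank H(\tilde\Gamma,\varphi(\tilde S)) \le \rank H(\tilde\Gamma,\tilde S).
\end{equation}

\emph{Step 3: Removing the $2$-cycles that meet $I$.}
Number the 2-cycles in \eqref{eqredsplit} so that $\alpha_l\beta_l$ has a
vertex in $I$ precisely for $l \le t$. We call the arrows $\alpha_l,\beta_l$
with $l \le t$ \emph{special}. Then
\[
\varphi(\tilde S) \cyc \sum_{l=1}^t \alpha_l\beta_l + W + T,
\]
where $T$ collects the cycles of $\varphi(S_1)$ containing a special arrow,
and
\[
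W := \sum_{l > t}\alpha_l\beta_l + W_0 + \bigl(\varphi(S_1) - T\bigr)
\]
contains no special arrow. Each cycle of $T$ has arrows of both colours, so
$T \in F^4$ by \eqref{eqmixed}. Each cycle of $T$ also meets $I$. Since
2-cycles meeting $I$ are red, we get $T \in \m^3$.

Let $U \in \m^3 \cap F^6$ be given by Lemma~\ref{lemremove}. Let $\Gamma'$ be
obtained from $\tilde\Gamma$ by deleting the special arrows, and set
$S' := W + U$. The QPs $(\Gamma',S')$ and $(\tilde\Gamma,\tilde S)$ have right
equivalent reduced parts, so (i) follows from \eqref{eqredmut}. Property (ii)
holds by construction.

Let $p$ be a row path and $q$ a column path of $\Gamma'$. The cycle $qp$ has
weight $4$ and contains no special arrow. Therefore
\[
\coef{S'}{qp} = \coef{W}{qp} = \coef{\varphi(\tilde S)}{qp}.
\]
Thus $H(\Gamma',S')$ is a submatrix of $H(\tilde\Gamma,\varphi(\tilde S))$,
and (iii) follows from \eqref{eqstep1} and \eqref{eqstep2}.

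It remains to check admissibility. The reduced part of $(\Gamma',S')$ is
2-acyclic by (i). Let $x \in I$. Each 2-cycle through $x$ is red, and the only
red 2-cycles in $S'$ are the $\alpha_l\beta_l$ with $l > t$, which do not meet
$I$. So $C_{xy}(S') = 0$ for all $y \neq x$, and by Lemma~\ref{lemfullrank}
the vertex $x$ lies on no 2-cycle of $\Gamma'$. The arrows at a vertex of $J$
are the same in $\Gamma'$ as in $\Gamma$, so such a vertex lies on no 2-cycle
either.
\end{proof}

\subsection{Proof of Theorem~\ref{thmrank}}
Let $E$ be the set of vertices of $Q$ outside $I \cup J$, and set
$b := b_{vw}(Q)$.

We first compare the effects of $\bi$ and $\bj$ on the quiver. There are no
arrows between $I$ and $J$. So by \eqref{eqmut}, mutations in $I$ do not
change the numbers $b_{xy}$ with $y \in J$. Under a mutation in $J$, the old
values of these numbers determine their new values, and they also determine
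the change of $b_{vw}$. Consequently
\begin{equation}\label{eqadd}
b_{vw}(\mu_\bj\mu_\bi(Q)) - b_{vw}(\mu_\bi(Q)) = b_{vw}(\mu_\bj(Q)) - b.
\end{equation}

Colour an arrow of $Q$ red if it has an end point in $I$ or goes from $v$ to
$w$, and blue otherwise. Then $(Q,S)$ is admissible and $H(Q,S) = H(S)$. Since
$S$ is non-degenerate along $(\bi,\bj)$, we can apply
Proposition~\ref{propstep} at each vertex of this sequence in turn. Let
$\Gamma_1$ be the coloured quiver reached after $\bi$, and let
$(\Gamma_2,S_2)$ be the coloured QP reached at the end. Then
\[
b_{vw}(\Gamma_1) = b_{vw}(\mu_\bi(Q)), \qquad
b_{vw}(\Gamma_2) = b_{vw}(\mu_\bj\mu_\bi(Q)), \qquad
\rank H(\Gamma_2,S_2) \le \rank H(S).
\]

For a coloured quiver $\Gamma$ define
\begin{align*}
\rho(\Gamma) &:= \#\{\text{red arrows } v \to w\} - \#\{\text{red arrows } w \to v\},\\
\sigma(\Gamma) &:= \#\{\text{blue arrows } w \to v\} - \#\{\text{blue arrows } v \to w\}.
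\end{align*}
Thus $b_{vw} = \rho - \sigma$. By Proposition~\ref{propstep}(ii) we have
$\sigma(\Gamma_1) = \sigma(Q) = [-b]_+$ and
$\rho(\Gamma_2) = \rho(\Gamma_1)$. Together with \eqref{eqadd} this gives
\begin{equation}\label{eqrhosigma}
\begin{aligned}
\rho(\Gamma_2) &= b_{vw}(\mu_\bi(Q)) + [-b]_+,\\
\sigma(\Gamma_2) &= [-b]_+ - \bigl(b_{vw}(\mu_\bj(Q)) - b\bigr)
= b_{wv}(\mu_\bj(Q)) + [b]_+.
\end{aligned}
\end{equation}

Let $z$ be the number of red arrows $w \to v$ plus the number of blue arrows
$v \to w$ in $\Gamma_2$. Then $\Gamma_2$ has $\rho(\Gamma_2) + z$ arrows
$v \to w$ and $\sigma(\Gamma_2) + z$ arrows $w \to v$. As
$(\Gamma_2,S_2)_\red$ is 2-acyclic, Lemma~\ref{lemfullrank} yields
\[
\rank C_{vw}(S_2) = \min\{\rho(\Gamma_2),\sigma(\Gamma_2)\} + z.
\]
Delete from $C_{vw}(S_2)$ the rows indexed by blue arrows and the columns
indexed by red arrows. This lowers the rank by at most $z$. What remains is a
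submatrix of $H(\Gamma_2,S_2)$, because red arrows $v \to w$ are row paths and
blue arrows $w \to v$ are column paths. Hence
\[
\rank H(S) \ge \rank H(\Gamma_2,S_2) \ge \min\{\rho(\Gamma_2),\sigma(\Gamma_2)\},
\]
and the theorem follows from \eqref{eqrhosigma}. \qed


\section{Quivers with unbounded separations}\label{secexamples}


\subsection{The quivers $Q(s,m)$}
For sets $X$ and $Y$ of vertices, we write $X \xrightarrow{a} Y$ if there are
exactly $a$ arrows from each vertex of $X$ to each vertex of $Y$.

Let $s,m$ be positive integers with $sm \ge 2$. The vertex set of $Q(s,m)$ is
the disjoint union of $\{v,w\}$ and eight sets $I_1,\ldots,I_4,J_1,\ldots,J_4$
with $s$ elements each. The arrows are
\begin{align*}
&I_1 \xrightarrow{m} I_2 \xrightarrow{m} I_3 \xrightarrow{m} I_4 \xrightarrow{m} I_1,
&& v \xrightarrow{1} I_1 \xrightarrow{1} w,\\
&J_1 \xrightarrow{m} J_2 \xrightarrow{m} J_3 \xrightarrow{m} J_4 \xrightarrow{m} J_1,
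&& w \xrightarrow{1} J_1 \xrightarrow{1} v.
\end{align*}
With $I := I_1 \cup \cdots \cup I_4$ and $J := J_1 \cup \cdots \cup J_4$ we
get a separation $(I,J,v,w)$. Note that $Q(1,2) = Q_{10}$.

A \emph{round} in $I$ consists of mutating once at each vertex of $I_1$, then
of $I_3$, then of $I_2$, and then of $I_4$. Rounds in $J$ are defined in the
same way. For $(s,m) = (1,2)$ this is the well-known periodic mutation
sequence on the quiver of local $\mathbb{P}^1 \times \mathbb{P}^1$, see for
example \cite{EF}. We need its effect on the arrows between $v$ and $w$.

Define integers $u_r$ and $h_n$ by
\[
u_0 := 0, \qquad u_1 := 1, \qquad u_{r+1} := sm\,u_r - u_{r-1}, \qquad
h_n := s\sum_{r=0}^{n-1} u_{2r+1}^2.
\]
Since $sm \ge 2$, the sequence $(u_r)$ is strictly increasing. In particular
$h_n \to \infty$.

\begin{lemma}\label{lemrounds}
After $n \ge 0$ rounds in $I$, the full subquiver on $I \cup \{v,w\}$ consists
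of the cycle
$I_1 \xrightarrow{m} I_2 \xrightarrow{m} I_3 \xrightarrow{m} I_4 \xrightarrow{m} I_1$
and the arrows
\[
I_2 \xrightarrow{u_{2n}} v \xrightarrow{u_{2n+1}} I_1
\xrightarrow{u_{2n+1}} w \xrightarrow{u_{2n}} I_4,
\qquad v \xrightarrow{h_n} w.
\]
\end{lemma}

\begin{proof}
For $n=0$ this is the definition. Assume the claim for $n$.

The vertices in $I_1 \cup I_3$ are pairwise non-adjacent. Mutating at all of
them therefore reverses the arrows at these vertices and adds up their
contributions to \eqref{eqmut}. The paths of length two through $I_1$
contribute
\[
I_4 \xrightarrow{sm^2} I_2, \qquad
v \xrightarrow{sm\,u_{2n+1}} I_2, \qquad
I_4 \xrightarrow{sm\,u_{2n+1}} w, \qquad
v \xrightarrow{s\,u_{2n+1}^2} w.
\]
Those through $I_3$ contribute $I_2 \xrightarrow{sm^2} I_4$, which cancels the
first item. Using $sm\,u_{2n+1} - u_{2n} = u_{2n+2}$, we are left with the
reversed cycle
$I_1 \xrightarrow{m} I_4 \xrightarrow{m} I_3 \xrightarrow{m} I_2 \xrightarrow{m} I_1$
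and the arrows
\[
I_4 \xrightarrow{u_{2n+2}} w \xrightarrow{u_{2n+1}} I_1
\xrightarrow{u_{2n+1}} v \xrightarrow{u_{2n+2}} I_2,
\qquad v \xrightarrow{h_{n+1}} w.
\]
Now the vertices in $I_2 \cup I_4$ are pairwise non-adjacent. The paths of
length two through them contribute
\[
I_3 \xrightarrow{sm^2} I_1, \qquad
I_1 \xrightarrow{sm^2} I_3, \qquad
v \xrightarrow{sm\,u_{2n+2}} I_1, \qquad
I_1 \xrightarrow{sm\,u_{2n+2}} w.
\]
The first two items cancel each other, and
$sm\,u_{2n+2} - u_{2n+1} = u_{2n+3}$. Reversing the arrows at $I_2 \cup I_4$
gives the claim for $n+1$.
\end{proof}

\begin{prop}\label{propexample}
The separation $(I,J,v,w)$ of $Q(s,m)$ is unbounded. If a potential $S$ on
$Q(s,m)$ is non-degenerate along $n$ rounds in $I$ followed by $n$ rounds in
$J$, then $\rank H(S) \ge h_n$.
\end{prop}

\begin{proof}
Let $\bi$ and $\bj$ consist of $n$ rounds in $I$ and $J$, respectively.
Lemma~\ref{lemrounds} gives $b_{vw}(\mu_\bi(Q(s,m))) = h_n$. The quiver has an
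automorphism exchanging $v$ with $w$ and each $I_r$ with $J_r$, so also
$b_{wv}(\mu_\bj(Q(s,m))) = h_n$. Now apply Theorem~\ref{thmrank}.
\end{proof}

\subsection{Finite and rational potentials}\label{secrational}
A potential $S$ is \emph{rational} if for some $d$ there are $d \times d$
matrices $A(\alpha)$ over $K$, one for each arrow, a row vector $\lambda$ and
a column vector $\gamma$, such that the coefficient in $S$ of each cycle
$\alpha_1\cdots\alpha_n$ is
\[
\lambda A(\alpha_1)\cdots A(\alpha_n)\gamma.
\]
By Sch\"utzenberger's theorem this is the usual notion of a rational
non-commutative power series, see \cite{BR}. The second part of the next lemma
is a cyclic variant of the classical fact that such a series has a Hankel
matrix of finite rank.

\begin{lemma}\label{lemfiniterank}
Let $S$ be a potential on a quiver with a separation $(I,J,v,w)$.
\begin{itemize}
\item[(i)]
If $S$ is a linear combination of $r$ cycles, then $\rank H(S) \le r$.
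\item[(ii)]
If $S$ is rational and $d$ is as above, then $\rank H(S) \le 2d^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ and $q$ index a row and a column of $H(S)$. The cycle $qp$ visits each
of $v$ and $w$ exactly once. So its rotations are pairwise different, and each
of them determines $(p,q)$. In case (i) it follows that $H(S)$ has at most $r$
non-zero entries.

For (ii), extend $A$ multiplicatively to paths, with trivial paths sent to the
identity matrix. For a path $p$ set
\[
X(p) := \sum A(p_1)\gamma\lambda A(p_2),
\]
summing over the factorizations $p = p_1p_2$ with $p_2$ of positive length.
The rotations of $qp$ are the cycles $p_2qp_1$ and $q_2pq_1$ coming from such
factorizations of $p$ and $q$. Hence
\[
\coef{S}{qp} = \tr\bigl(X(p)A(q)\bigr) + \tr\bigl(A(p)X(q)\bigr).
\]
Each of the two summands defines a matrix of rank at most $d^2$.
\end{proof}

\subsection{Proofs of the remaining results}

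\begin{proof}[Proof of Theorem~\ref{thmmain}]
For $Q_{10} = Q(1,2)$ we have $u_r = r$, so
\[
h_n = 1^2 + 3^2 + \cdots + (2n-1)^2 = \binom{2n+1}{3}.
\]
By Proposition~\ref{propexample} and Lemma~\ref{lemfiniterank}(i), a linear
combination of fewer than $h_n$ cycles fails to be non-degenerate along the
stated sequence. This applies to any finite potential once $n$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corocriterion}]
By Theorem~\ref{thmrank}, the coupling matrix of every non-degenerate
potential on $Q$ has infinite rank. This holds in particular for all
potentials right equivalent to $S$. By Lemma~\ref{lemfiniterank} none of them
is finite or rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corogeneric}]
(i) The quiver $Q(2,1)$ has $18$ vertices and no multiple arrows. Apply
Proposition~\ref{propexample} and Corollary~\ref{corocriterion}.

(ii) Mutation at a vertex of a full subquiver commutes with restriction to
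that subquiver. So an unbounded separation of a full subquiver of $Q$ is an
unbounded separation of $Q$. Choose $\lfloor N/18 \rfloor$ disjoint subsets of
$\{1,\ldots,N\}$ with $18$ elements each, and fix a copy of $Q(2,1)$ on each
of them. For a uniformly chosen matrix $(b_{xy})$, these copies occur as full
subquivers independently, each with probability $(2M+1)^{-153}$, since
$\binom{18}{2} = 153$. By Corollary~\ref{corocriterion} the proportion in
question is at most
\[
\bigl(1 - (2M+1)^{-153}\bigr)^{\lfloor N/18 \rfloor}.
\]

(iii) Take $Q(1,3)$. A round has length $4$, and
$u_{r+1} = 3u_r - u_{r-1} \ge 2u_r$ for $r \ge 1$. Thus
$h_n \ge u_{2n-1}^2 \ge 16^{n-1}$. The claim follows from
Proposition~\ref{propexample} and Lemma~\ref{lemfiniterank}(i).
\end{proof}

\subsection{Mutation classes}
Mutations in $I$ commute with mutations in $J$, and by \eqref{eqadd} an
unbounded separation stays unbounded under both. So the mutation class of
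$Q_{10}$ contains infinitely many quivers without a finite non-degenerate
potential. A mutation at $v$ or $w$, however, can create arrows between $I$
and $J$, and then Theorem~\ref{thmrank} no longer applies to these sets. Our
results therefore do not decide whether every mutation class contains at least
one quiver with a finite non-degenerate potential over $\C$. We also do not
know whether ten is the smallest possible number of vertices in
Theorem~\ref{thmmain}.


\end{document}
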